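\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\dist}{dist}

\title{Inferring the Network of an Arbitrary Spin System\\ in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a spin system, each of $n$ binary sites flips at a rate that depends on its own value and on the values of a few parents. The inference problem is to find the parents from one trajectory. Algorithms whose exponent in $n$ does not grow with the degree were known for particular reversible dynamics, such as those of the Ising model, and Gaitonde, Moitra and Mossel asked whether they extend to other single-site Markov chains. We show that every spin system with bounded degree, and with rates and influences bounded away from zero, can be recovered exactly in $O(n^2\log n)$ operations from a trajectory of length $O(\log n)$. The rates are otherwise arbitrary, and we assume neither reversibility, nor mixing, nor a stationary start. The logarithmic length is optimal. We also show that in this generality edges cannot be tested one pair at a time, because a parent and its child can have exactly independent trajectories. Instead, we use pair tests to find a sparse seed graph and grow it with the logarithmic scoring rule that Abrahao, Chierichetti, Kleinberg and Panconesi applied to epidemic traces. The same rule proves that the growth never stalls.
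\end{abstract}

\section{Introduction}

Genes switch one another on and off, neurons excite and inhibit their targets, and people copy the opinions of their friends. A standard model for such processes is the \emph{spin system}~\cite{Liggett}, known in machine learning as the binary \emph{continuous-time Bayesian network}~\cite{NSK02}. Each of $n$ sites holds a bit, and flips it at a rate that is an arbitrary function of this bit and of the bits of its \emph{parents}. An observer sees the flips and would like to know the parents.

If each site has at most $d$ parents, the observer can try all of the roughly $n^d$ candidate sets for each site and keep the one that explains the data best~\cite{NSK03}. With synchronous updates, time $n^{\Omega(d)}$ is believed to be unavoidable, since one site can compute a noisy parity of $d$ freshly randomized sites. Gaitonde, Moitra and Mossel discovered that asynchronous updates can remove this barrier. They obtained time $O(n^2\log n)$ for the Glauber dynamics of Markov random fields, when failed update attempts are also visible~\cite{GMM24}. They then obtained it from the flips alone, for Ising models evolving under a class of reversible chains~\cite{GMM25}. The latter paper leaves open whether such guarantees hold broadly for single-site Markov chains. We answer this question.

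\paragraph{Overview of results.}
Suppose that every site has at most $d$ parents and at most $d$ children, that all rates lie in $[\beta,1]$, and that each parent can change its child's rate by at least $\alpha$. We show that a single trajectory of length
\[
T=(2d/\beta)^{O(d)}\,\alpha^{-O(1)}\log n,
\]
started anywhere, suffices to recover every parent set with high probability. For fixed $d,\beta,\alpha$ the algorithm takes $O(n^2\log n)$ operations, and it also estimates the rates (Theorem~\ref{thm:main}). For this class, the previous guarantees known to us come from exhaustive search and have an exponent that grows linearly in $d$. The class includes asynchronous noisy Boolean networks with arbitrary update rules, which in general have no known formula for their stationary law.

We complement the algorithm with two lower bounds. Length $\Omega(2^d\alpha^{-2}d\log(n/d))$ is necessary (Proposition~\ref{prop:length}). Moreover, no amount of data about two sites suffices to decide whether one is a parent of the other (Proposition~\ref{prop:pairs}).

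The algorithm is of theoretical interest only. Its running time has a lower-order term, proportional to $n\log^2n$, whose coefficient is triply exponential in $d$.

\paragraph{The information contained in a pair of sites.}
The structure tests of~\cite{BGS,GMM24,GMM25} watch two sites during a short burst of activity, in which the rest of their neighborhood is unlikely to move. Our lower bound shows that such tests must miss some edges. Bursts do, however, detect two things. One is whether the order in which two sites flip affects the likelihood of the burst. The other is whether the two sites interact in the \emph{total} flip rate of the system. The pairs that show either effect form a sparse \emph{seed graph}.

To find the remaining edges we turn to an idea of Abrahao, Chierichetti, Kleinberg and Panconesi~\cite{ACKP}, who studied network inference from epidemics. They view each candidate neighbor set as a forecaster of a node's events, and grade it with the logarithmic scoring rule. Since the rule is strictly proper, the true set wins. Their algorithm grades all sets of bounded size. Ours grades only the sets that lie within constant distance of the site in the graph found so far, and then repeats.

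The main task is to prove that this local search makes progress. Here we use the scoring rule a second time. Imagine that the groups of sites that are far apart in the current graph became independent. By strict propriety, each site with a distant parent would lose score. On the other hand, we show that the \emph{sum} of the scores barely changes, because the seed graph already contains every interaction that could change it. Hence few sites have distant parents, and each round halves the number of sites whose parent set is wrong.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} defines the model. Section~\ref{sec:bursts} is about short bursts: it builds the seed graph and states the lower bounds. Section~\ref{sec:whole} is about the whole trajectory, and completes the reconstruction. Section~\ref{sec:conc} lists open questions. Deferred proofs are in Appendix~\ref{app}.

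\section{Related Work}\label{sec:related}

Nodelman, Shelton and Koller~\cite{NSK02,NSK03} introduced continuous-time Bayesian networks, and observed that their likelihood can be optimized separately at each site. This gives the exhaustive search described above. Our score is this likelihood. The analysis in Section~\ref{sec:score}, which treats it as a strictly proper scoring rule, follows the bounded-degree algorithm of Abrahao et al.~\cite{ACKP}. Their process infects each node once and is observed many times, and they do not consider spin systems.

Bresler, Gamarnik and Shah~\cite{BGS} began the study of learning Ising models from Glauber dynamics, and introduced the use of short time windows. Gaitonde and Mossel~\cite{GM} obtained parameter estimates in the same setting. Gaitonde, Moitra and Mossel~\cite{GMM24} handled higher-order interactions, by arranging for a burst to estimate the \emph{square} of an influence, so that signs cannot cancel. All three papers assume Glauber dynamics with visible update attempts.

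The closest work to ours is~\cite{GMM25}, which uses only flips and compares the frequencies of short cycles of flips. It assumes that (i) the chain is reversible, (ii) its stationary law is an Ising model, and (iii) the transition probabilities satisfy a consistency condition, as in the Glauber and Metropolis chains. We make none of these assumptions. For Ising models, its structure learning has a polynomial dependence on $d$, which is much better than ours. Our burst statistics descend from the squared and cycle statistics of~\cite{GMM24,GMM25}. Recent results for Gaussian Glauber dynamics~\cite{SWMM,TD} and for Hawkes processes~\cite{MS} concern models in which the dependence on the parents is linear.

We also borrow from probability. Comparing the two orders of a pair of flips is a relative of Kolmogorov's criterion for reversibility~\cite{Kelly}. The example in Proposition~\ref{prop:pairs} is an intertwining in the sense of Rogers and Pitman~\cite{RP}. Adding up local entropy inequalities and cancelling terms by stationarity is in the spirit of Holley's free energy method~\cite{Holley}. The laws we compare with need only be locally consistent, as in the Sherali--Adams hierarchy~\cite{SA}. To our knowledge, the test for the total rate and the growth argument of Section~\ref{sec:near} are new.

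\section{Spin System Model}\label{sec:model}

The sites are $V=\{1,\dots,n\}$, with $n\ge2$. For $x\in\{-1,1\}^V$, we write $x^i$, $x^{ij}$ and $x^U$ for $x$ with site $i$, sites $i$ and $j$, or the sites of $U$ flipped. Let $\Delta_if(x)=f(x^i)-f(x)$. The process $X_t$ flips site $i$ at rate $q_i(X_t)$, so its generator is $Lf=\sum_iq_i\Delta_if$.

The \emph{parent set} $P_i$ consists of the sites $j\ne i$ on which $q_i$ depends, and $F_i=P_i\cup\{i\}$ is the \emph{family} of $i$. The undirected graph $G$ joins each site to its parents. For known parameters $d\ge1$ and $\alpha,\beta\in(0,1]$, we assume:
\begin{enumerate}
\item every site has at most $d$ parents, and is a parent of at most $d$ sites;
\item $\beta\le q_i(x)\le1$ for all $i$ and $x$;
\item if $j\in P_i$, then $|\Delta_jq_i(x)|\ge\alpha$ for some $x$.
\end{enumerate}
The input is the initial state $X_0$, which is arbitrary, and the list of flips in $[0,T]$. We take $T$ to be an even integer, and we count arithmetic operations on real numbers.

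The following construction of the process is convenient. Each site has a Poisson clock of rate $1$, and each ring carries an independent uniform mark in $[0,1]$. The site flips if the mark is at most its current rate. The clocks and marks are not observed. We write $\cF_t$ for the history up to time $t$. The chain is irreducible, so it has a unique stationary law $\pi$, which we use only in the analysis.

We write $\nu[f]$ for the mean of $f$ under a law $\nu$, and $\|\cdot\|$ for the supremum norm and its operator norm. Every $f$ has an expansion $\sum_S\hat f(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. We have $|\hat f(S)|\le\|f\|$, and $\Delta_i\chi_S$ equals $-2\chi_S$ if $i\in S$ and $0$ otherwise. A \emph{pattern} on a set of sites is an assignment of values to them. Logarithms are natural. Put
\[
\kappa=(2d/\beta)^d/\alpha .
\]
Constants in $O(\cdot)$ are absolute from now on.

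In place of mixing, we use the fact that a few sites can do anything in one unit of time.

\begin{lemma}\label{lem:explore}
There is an explicit $p=\kappa^{-O(1)}$ in $(0,1)$ such that, for every $t\ge1$:
\begin{enumerate}
\item[(a)] every pattern on at most $2d+1$ sites has probability at least $p$ under the law of $X_t$ given $\cF_{t-1}$, and hence also under $\pi$;
\item[(b)] if $f$ has degree at most $2d+2$ and depends on at most $(d+1)^2$ sites, then $\E[f(X_t)^2\mid\cF_{t-1}]\ge p\|f\|^2$.
\end{enumerate}
\end{lemma}

\section{Short Bursts of Flips}\label{sec:bursts}

This section is about what can be learned by watching two sites at a time. Let $R=\sum_lq_l$ be the total flip rate. For $i\ne j$ define
\[
c_{ij}(x)=q_i(x)q_j(x^i)-q_j(x)q_i(x^j),\qquad r_{ij}=\Delta_i\Delta_jR,
\]
and put $c_{ii}=0$. The function $c_{ij}$ compares the two orders in which $i$ and $j$ can flip. It depends on at most $2d+2$ sites. The function $r_{ij}$ is the sum of $\Delta_i\Delta_jq_l$ over the at most $d+1$ sites $l$ whose family contains both $i$ and $j$. In particular, Lemma~\ref{lem:explore}(b) applies to both functions, and $\|r_{ij}\|\le2(d+1)\le4d$.

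\subsection{The Seed Algorithm}

Define the jump operator $J_if(x)=q_i(x)f(x^i)$, which has norm at most $1$. Then $L=\sum_lJ_l-R$, where $R$ acts by multiplication. A product of jump operators applied to the constant function $\mathbf 1$ is the intensity of a burst of flips, read from left to right. Inserting $L$ measures how this intensity changes when the burst is interrupted by a short pause. With $[a,b]=ab-ba$ and $D=[[L,J_i],J_j]$, define the functions
\[
A_{ij}=[J_i,J_j]\,J_iJ_j\,[J_i,J_j]\,\mathbf 1,\qquad B_{ij}=D\,J_iJ_j\,D\,\mathbf 1 .
\]
The middle factor returns the two sites to their starting values, so that the two outer factors measure the same quantity. We first note that both functions can be estimated from the flips of $i$ and $j$.

\begin{lemma}\label{lem:estimate}
Let $0<\eta\le1/10$, and let $\Psi$ be $A_{ij}$ or $B_{ij}$. There is an explicit statistic $Y_t$ with
\[
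|Y_t|\le64\eta^{-27}\qquad\text{and}\qquad\big|\E[Y_t\mid\cF_t]-\Psi(X_t)\big|\le(2d)^{O(1)}\eta .
\]
It depends only on which of $O(1)$ prescribed subintervals of $(t,t+1]$ contain a flip of $i$, and which contain a flip of $j$.
\end{lemma}

Next we show that these functions are essentially the squares of $c_{ij}$ and $r_{ij}$.

\begin{lemma}\label{lem:squares}
For $i\ne j$ the following hold pointwise.
\begin{enumerate}
\item[(a)] $A_{ij}\ge\beta^2c_{ij}^2$.
\item[(b)] Let $0\le\gamma\le1$. If $\|c_{ij}\|\le\gamma$, and $\min(\|c_{li}\|,\|c_{lj}\|)\le\gamma$ for every site $l$, then $B_{ij}\ge\beta^6r_{ij}^2-180d^2\gamma$.
\item[(c)] If $\dist_G(i,j)>2$, then $A_{ij}=B_{ij}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(x)=q_i(x)q_j(x^i)\ge\beta^2$. Then $J_iJ_jf(x)=w(x)f(x^{ij})$ and $[J_i,J_j]f(x)=c_{ij}(x)f(x^{ij})$. Hence $A_{ij}(x)=c_{ij}(x)^2w(x^{ij})$, which gives (a).

For (b), direct computation gives $[R,J_i]=-(\Delta_iR)J_i$, and
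\[
[(\Delta_iR)J_i,J_j]=(\Delta_iR)J_iJ_j-\phi\,J_jJ_i=-r_{ij}J_iJ_j+\phi\,[J_i,J_j],
\]
where $\phi(x)=\Delta_iR(x^j)$ satisfies $\|\phi\|\le d+1$. Therefore $D=D_0+D_1$, with
\[
D_0=-r_{ij}J_iJ_j,\qquad D_1=\phi\,[J_i,J_j]+\sum_l[[J_l,J_i],J_j].
\]
The $l$th summand vanishes unless $l$ is one of the at most $2d$ neighbors of $i$ in $G$. If $\|c_{li}\|\le\gamma$, its norm is at most $2\gamma$. Otherwise $\|c_{lj}\|\le\gamma$, and the Jacobi identity
\[
[[J_l,J_i],J_j]=[[J_l,J_j],J_i]+[J_l,[J_i,J_j]]
\]
bounds its norm by $4\gamma$. So $\|D_1\|\le(d+1)\gamma+8d\gamma\le10d\gamma$, while $\|D_0\|\le4d$. Finally,
\[
D_0J_iJ_jD_0\mathbf 1(x)=r_{ij}(x)^2w(x)^2w(x^{ij})\ge\beta^6r_{ij}(x)^2,
\]
and the terms containing $D_1$ contribute at most $2\cdot4d\cdot10d\gamma+(10d\gamma)^2\le180d^2\gamma$ in absolute value.

In case (c) we have $c_{ij}=r_{ij}=0$, and the hypothesis of (b) holds with $\gamma=0$. Thus $[J_i,J_j]$, $D_0$ and $D_1$ all vanish.
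\end{proof}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\REQUIRE A trajectory of length $T$, and a tolerance $\varepsilon\in(0,1]$.
\ENSURE A graph $H_0$ on $V$.
\STATE Let $\gamma=\beta^6p\varepsilon^2/(360d^2)$ and $\theta=\beta^2p\gamma^2/3$.
\STATE Choose $\eta=(2d)^{-O(1)}\theta$ so that the bias in Lemma~\ref{lem:estimate} is at most $\theta/2$.
\FORALL{pairs $i<j$}
\STATE Average the statistic for $A_{ij}$ over $t=1,3,\dots,T-1$. Do the same for $B_{ij}$.
\STATE Join $i$ and $j$ in $H_0$ if either average exceeds $\theta$.
\ENDFOR
\end{algorithmic}
\caption{The seed algorithm.}\label{alg:seed}
\end{algorithm}

\begin{theorem}\label{thm:seed}
Let $0<\delta\le1/2$. If $T\ge(\kappa/\varepsilon)^{O(1)}\log(n/\delta)$, then with probability at least $1-\delta/2$ the output of Algorithm~\ref{alg:seed} has maximum degree at most $4d^2$ and satisfies
\begin{equation}\label{eq:seed}
\dist_{H_0}(i,j)\ge3\quad\Longrightarrow\quad\|c_{ij}\|\le\varepsilon\ \text{ and }\ \|r_{ij}\|\le\varepsilon .
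\end{equation}
Apart from reading the input, the algorithm takes $O(n^2T)$ operations.
\end{theorem}

\begin{proof}
For odd $t$, the variables $Y_t-\E[Y_t\mid\cF_{t-1}]$ are martingale differences bounded by $128\eta^{-27}$. By Azuma's inequality and a union bound, with probability at least $1-\delta/2$ each of the $n(n-1)$ averages is within $\theta$ of the corresponding average of $\E[\Psi(X_t)\mid\cF_{t-1}]$. Assume that this happens.

By Lemma~\ref{lem:squares}(c), every edge of $H_0$ joins sites at distance at most $2$ in $G$. As $G$ has degree at most $2d$, the degree of $H_0$ is at most $4d^2$.

If $\|c_{ij}\|>\gamma$, then Lemmas~\ref{lem:explore}(b) and~\ref{lem:squares}(a) give $\E[A_{ij}(X_t)\mid\cF_{t-1}]\ge3\theta$, so $i$ and $j$ are joined. Now let $i<j$ have $\dist_{H_0}(i,j)\ge3$. Then $\|c_{ij}\|\le\gamma\le\varepsilon$, and the hypothesis of Lemma~\ref{lem:squares}(b) holds. If $\|r_{ij}\|>\varepsilon$, then
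\[
\E[B_{ij}(X_t)\mid\cF_{t-1}]\ge\beta^6p\varepsilon^2-180d^2\gamma=180d^2\gamma\ge3\theta,
\]
and $i$ and $j$ would have been joined. This proves~\eqref{eq:seed}.

Once we have recorded which sites flip in which of the prescribed intervals, each $Y_t$ takes $O(1)$ operations.
\end{proof}

\subsection{Lower Bounds}

One might hope that better pair statistics would find every edge. They cannot. In fact, we may watch all sites but one and see no trace of the edges among them.

\begin{proposition}\label{prop:pairs}
Let $k\ge2$ and $a=1/(3k)$. On sites $0,1,\dots,k$, put $u=x_0x_1\cdots x_k$ and
\[
q_0=ka,\qquad q_i=a\,\frac{2-u}{2+u}\quad(1\le i\le k).
\]
Draw $X_0$ with probability proportional to $2+u$. Then each of the sites $1,\dots,k$ is a parent of all the others, yet their joint trajectory has exactly the law of $k$ independent sites that start uniformly and flip at the constant rate $a$.
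\end{proposition}

This system satisfies our assumptions with $d=k$ and $\alpha=\beta=1/(9k)$, and so does a system with constant rates. An algorithm that works from every initial state also works from a random one. So no correct algorithm can decide whether $1\in P_2$ from the trajectories of sites $1,\dots,k$ alone.

The second bound shows that the length of the trajectory must be logarithmic in $n$ and exponential in $d$.

\begin{proposition}\label{prop:length}
Let $\alpha,\beta\le1/2$ and $d<n$. An algorithm that recovers all parent sets with probability at least $1/2$, for every system and initial state, needs
$T\ge2^{d-2}\alpha^{-2}\log\big(\tfrac14\tbinom{n-1}{d}\big)$.
\end{proposition}

\section{The Whole Trajectory}\label{sec:whole}

We now grow the seed graph into the true network. The plan has three steps. We show that a site finds its parents whenever they all lie in its pool of candidates (Lemma~\ref{lem:score}). We then show that, in any graph containing the seed, most sites with missing parents have all their parents nearby (Lemma~\ref{lem:near}). Finally we iterate.

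\subsection{Scoring Candidate Parents}\label{sec:score}

The logarithmic scoring rule pays a forecaster who announces rate $b$ the amount $\log b$ at each flip, and charges $b$ per unit of time. If the true rate is $a$, the expected payment per unit of time is
\[
s(a,b)=a\log b-b .
\]
Let $\psi(a)=s(a,a)$. Then $s(a,b)=\psi(b)+\psi'(b)(a-b)$, and $\psi''\ge1$ on $(0,1]$. So the rule is strictly proper, in the quantitative form
\begin{equation}\label{eq:proper}
\psi(a)-s(a,b)\ge\tfrac12(a-b)^2\qquad(0<a,b\le1).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $i\in C\subseteq V$, and let $\nu$ give probability at least $p_0>0$ to every pattern on $F_i\cup C$. Let $\bar q$ be the conditional mean of $q_i$ given $x_C$ under $\nu$. Then $\nu[\psi(q_i)]-\nu[\psi(\bar q)]$ is $0$ if $F_i\subseteq C$, and is at least $p_0\alpha^2/4$ otherwise.
\end{lemma}

\begin{proof}
In the first case $\bar q=q_i$. In general $\nu[\psi(\bar q)]=\nu[s(q_i,\bar q)]$, so by~\eqref{eq:proper} the difference is at least $\frac12\nu[(q_i-\bar q)^2]$. Let $j\in P_i\setminus C$. There are two patterns on $F_i\cup C$ that differ only at $j$ and on which $q_i$ differs by at least $\alpha$. They have the same value of $\bar q$, so together they contribute at least $p_0\alpha^2/2$ to $\nu[(q_i-\bar q)^2]$.
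\end{proof}

Let $S\subseteq V\setminus\{i\}$ have at most $d$ elements. For a pattern $y$ on $S\cup\{i\}$, let $\tau(y)$ be the time that the trajectory spends in $y$, and let $N(y)$ be the number of flips of $i$ made from $y$. With $\lambda=p\alpha^2/(32d)$, define
\[
\score(i,S)=\sum_y\frac{\tau(y)}T\,\psi\Big(\frac{N(y)}{\tau(y)}\Big)-\lambda|S|,
\]
where terms with $N(y)=0$ are zero. The sum is the best average payment available to a forecaster who looks only at $S\cup\{i\}$.

\begin{lemma}\label{lem:score}
Let $0<\xi,\delta\le1/2$ and $T\ge\kappa^{O(1)}\xi^{-2}\log(n/\delta)$. With probability at least $1-\delta/2$, the following hold for every site $i$. The set $P_i$ is the unique maximizer of $\score(i,S)$ over $|S|\le d$. For $S=P_i$, each ratio $N(y)/\tau(y)$ is within $\xi$ of $q_i(y)$. Site $i$ flips at most $2T$ times.
\end{lemma}

\begin{proof}
Let $\mu$ be the empirical law that gives each state the fraction of $[0,T]$ spent in it. Fix a pattern on at most $2d+1$ sites. For odd $t$, the time spent in it during $[t,t+1]$ lies in $[0,1]$ and has mean at least $p$ given $\cF_{t-1}$, by Lemma~\ref{lem:explore}(a). By Azuma's inequality, its $\mu$-probability is at least $p/4$, except with probability $e^{-\Omega(p^2T)}$.

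Next, let $N_T$ be a counting process whose intensity lies in $[0,1]$ and has integral $\Lambda_T$. The supermartingale $\exp(zN_T-(e^z-1)\Lambda_T)$, with $z=\pm\zeta/2$, gives
\[
\Pr[\,|N_T-\Lambda_T|\ge\zeta T\,]\le2e^{-\zeta^2T/4}\qquad(0<\zeta\le1).
\]
We apply this with $\zeta=1$ to the flips of each site, and with $\zeta=p\xi\beta\lambda/24$ to each $N(y)$. In the latter case $\Lambda_T=\tau(y)\bar q(y)$, where $\bar q$ is the conditional mean of $q_i$ given $x_{S\cup\{i\}}$ under $\mu$.

There are $n^{O(d)}$ events in total, so with probability at least $1-\delta/2$ none of them fails. Then for all $i,S,y$,
\[
|N(y)/\tau(y)-\bar q(y)|\le4\zeta/p=\xi\beta\lambda/6 .
\]
For $S=P_i$ this is the claimed accuracy. Since $\psi$ is $(2/\beta)$-Lipschitz on $[\beta/2,2]$, it also follows that $\score(i,S)$ is within $\lambda/3$ of $\mu[\psi(\bar q)]-\lambda|S|$.

Compare the latter quantity for $P_i$ and for $S\ne P_i$, using Lemma~\ref{lem:gap} with $p_0=p/4$. If $S\supsetneq P_i$, then $P_i$ is ahead by at least $\lambda$. If $S$ misses a parent, then $P_i$ is ahead by at least $p\alpha^2/16-d\lambda=d\lambda$. Both margins exceed $2\lambda/3$.
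\end{proof}

\subsection{Missing Parents Are Nearby}\label{sec:near}

This subsection concerns the rates only, and involves no data. Set
\begin{equation}\label{eq:constants}
\sigma=\frac{p\alpha^2}4,\quad M=\frac{2^{d+3}}\beta,\quad M'=\frac{2^{d+4}d}{\beta^2},\quad
\varepsilon=\frac\sigma{8M'},\quad K=\Big\lceil8d^2\Big(1+\frac M\sigma\Big)\Big\rceil .
\end{equation}
Both $1/\varepsilon$ and $K$ are $\kappa^{O(1)}$.

\begin{lemma}\label{lem:near}
Let $H$ be a graph on $V$ that satisfies~\eqref{eq:seed} in place of $H_0$. Let $Z$ be the set of sites that have a parent not adjacent to them in $H$. Then at most $|Z|/4$ sites have a parent at distance more than $2^K$ in $H$.
\end{lemma}

We prove this by comparing the stationary law with one in which distant groups of sites are independent. Throughout, distances are measured in $H$ and may be infinite.

\paragraph{Clusters and losses.}
Fix a scale $\ell\ge2$. The \emph{clusters} of a set $S$ are the connected components of the graph on $S$ that joins sites at distance at most $\ell$. We call $S$ \emph{split} if it has more than one cluster. If $i\notin Z$, then $F_i$ has diameter at most $2$, so none of its subsets is split.

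Call a site $i$ \emph{clean} if no two sites of $F_i$ have distance in $(\ell,2\ell]$. In that case, being within distance $\ell$ is an equivalence relation on $F_i$, by the triangle inequality. So the clusters of any subset of $F_i$ are its nonempty intersections with the clusters of $F_i$.

For a set $S$ and a site $i$, define
\[
u(S)=\prod_{C}\pi[\chi_C],\qquad
v_i(S)=\pi[q_i\,\chi_{S\cap C_0}]\prod_{C\ne C_0}\pi[\chi_C].
\]
The first product is over the clusters of $S$. The second is over the clusters of $S\cup\{i\}$, of which $C_0$ is the one containing $i$. With $g_i=\log q_i$, define the \emph{loss} of site $i$ as
\begin{equation}\label{eq:loss}
\Phi_i=\sum_S\hat g_i(S)\big(\pi[q_i\chi_S]-v_i(S)\big)-\sum_S\hat q_i(S)\big(\pi[\chi_S]-u(S)\big).
\end{equation}
Only subsets of $F_i$ contribute. The first bracket vanishes unless $S\cup\{i\}$ is split, and the second vanishes unless $S$ is split. Each bracket is at most $2$ in absolute value, and $\|g_i\|\le1/\beta$. Hence $|\Phi_i|\le M$ for every $i$.

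The next two lemmas show that the losses of clean sites are nonnegative, while the total loss is close to zero.

\begin{lemma}\label{lem:local}
If $i$ is clean, then $\Phi_i\ge0$. If moreover $F_i$ is split, then $\Phi_i\ge\sigma$.
\end{lemma}

\begin{proof}
Let $\pi^*$ be the law on patterns on $F_i$ under which the clusters of $F_i$ are independent, each with its marginal from $\pi$. Let $C$ be the cluster containing $i$, and let $\bar q$ be the conditional mean of $q_i$ given $x_C$ under $\pi$. Since $i$ is clean, every $S\subseteq F_i$ has $u(S)=\pi^*[\chi_S]$ and $v_i(S)=\pi^*[\bar q\chi_S]$. Substituting in~\eqref{eq:loss},
\[
\Phi_i=\pi[q_i\log q_i-q_i]-\pi^*[\bar q\log q_i-q_i]=\pi[\psi(q_i)]-\pi^*[s(\bar q,q_i)].
\]
By~\eqref{eq:proper}, $\pi^*[s(\bar q,q_i)]\le\pi^*[\psi(\bar q)]$. The right side equals $\pi[\psi(\bar q)]$, because $\bar q$ depends only on $x_C$. So $\Phi_i\ge\pi[\psi(q_i)]-\pi[\psi(\bar q)]$, and Lemmas~\ref{lem:gap} and~\ref{lem:explore}(a) complete the proof.
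\end{proof}

\begin{lemma}\label{lem:global}
$\big|\sum_i\Phi_i\big|\le M'\varepsilon|Z|$.
\end{lemma}

\begin{proof}
Every nonzero term of~\eqref{eq:loss} has $i\in Z$ and $S\subseteq F_i$. So at most $2^{d+1}|Z|$ pairs $(i,S)$, and at most as many sets $S$, are involved. We sum over $i$ and divide the terms into three groups.

\emph{The terms of the second sum.} For a fixed $S$ they add up to $\hat R(S)(\pi[\chi_S]-u(S))$. If $S$ is split, it contains sites $j,k$ at distance at least $3$. The coefficient of $\chi_S$ in $r_{jk}$ is $4\hat R(S)$, so $|\hat R(S)|\le\varepsilon/4$. Each $S$ therefore contributes at most $\varepsilon/2$.

For the other two groups we need a relation between the coefficients of different sites. Note that
\[
\Delta_ig_j-\Delta_jg_i=\log\big(q_i(x)q_j(x^i)\big)-\log\big(q_j(x)q_i(x^j)\big).
\]
Both products are at least $\beta^2$, so this function has norm at most $\|c_{ij}\|/\beta^2$. Taking its coefficient at $S$ gives, whenever $\dist_H(i,j)\ge3$,
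\begin{equation}\label{eq:curl}
\big|\mathbf 1_{j\in S}\,\hat g_i(S)-\mathbf 1_{i\in S}\,\hat g_j(S)\big|\le\frac{\varepsilon}{2\beta^2}.
\end{equation}

\emph{The terms of the first sum with $i\notin S$.} If $S\cup\{i\}$ is split, some $j\in S$ is at distance at least $3$ from $i$. Then~\eqref{eq:curl} gives $|\hat g_i(S)|\le\varepsilon/(2\beta^2)$. Each pair $(i,S)$ contributes at most $\varepsilon/\beta^2$.

\emph{The terms of the first sum with $i\in S$.} Fix a split set $S$ that is involved, so that $|S|\le d+1$. We sum over all $i\in S$, including those with $\hat g_i(S)=0$. By~\eqref{eq:curl}, the coefficients $\hat g_i(S)$ of two sites in different clusters differ by at most $\varepsilon/(2\beta^2)$. Passing through a site of another cluster, we see that any two of them differ by at most $\varepsilon/\beta^2$. Now stationarity gives, for every set $C$,
\[
\sum_{i\in C}\pi[q_i\chi_C]=-\tfrac12\,\pi[L\chi_C]=0 .
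\]
Applied to $S$, this shows that $\sum_{i\in S}\pi[q_i\chi_S]=0$. Applied to each cluster of $S$, it shows that $\sum_{i\in S}v_i(S)=0$. So the brackets add up to zero, and we may subtract one of the coefficients from all of them without changing the sum. Hence $S$ contributes at most $2(d+1)\varepsilon/\beta^2$.

The three groups together contribute at most $2^{d+1}|Z|\,(2d+\tfrac72)\,\varepsilon/\beta^2\le M'\varepsilon|Z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Consider the scales $\ell=2,4,\dots,2^K$. The intervals $(\ell,2\ell]$ are disjoint, and a family contains at most $\binom{d+1}2\le d^2$ pairs. So each site of $Z$ fails to be clean at no more than $d^2$ scales, and the other sites are clean at every scale. Choose a scale at which the number $b$ of sites that are not clean is at most $d^2|Z|/K$.

Let $m$ be the number of sites with a parent at distance more than $2^K$. If such a site is clean, its family is split. Lemmas~\ref{lem:local} and~\ref{lem:global} therefore give
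\[
\sigma(m-b)-Mb\le\sum_i\Phi_i\le M'\varepsilon|Z|.
\]
By~\eqref{eq:constants}, $m\le(1+M/\sigma)b+|Z|/8\le|Z|/4$.
\end{proof}

\subsection{Reconstructing the Network}

Algorithm~\ref{alg:main} alternates between updating the graph and choosing the best nearby parents. Wrong choices could give some site a large degree, which would make the balls large. We prevent this by ignoring sites that are chosen too often.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\REQUIRE A trajectory of length $T$, and the parameters $d,\beta,\alpha$.
\ENSURE A parent set and a table of rates for each site.
\STATE Compute $H_0$ by Algorithm~\ref{alg:seed}, with $\varepsilon$ as in~\eqref{eq:constants}. Let $S_i=\emptyset$ for every $i$.
\FOR{$\lfloor\log_2n\rfloor+1$ rounds}
\STATE Call $j$ \emph{crowded} if $j\in S_i$ for more than $d+d^2$ sites $i$.
\STATE Let $H$ be $H_0$ together with all edges $\{i,j\}$ such that $j\in S_i$ and $j$ is not crowded.
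\FORALL{sites $i$}
\STATE Let $S_i$ maximize $\score(i,S)$ over the sets $S$ of at most $d$ other sites, all within distance $2^K$ of $i$ in $H$.
\ENDFOR
\ENDFOR
\STATE Output each $S_i$, with the rates $N(y)/\tau(y)$.
\end{algorithmic}
\caption{The reconstruction algorithm.}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Consider any spin system that satisfies the assumptions of Section~\ref{sec:model}, started from any state. Let $0<\xi,\delta\le1/2$ and $T\ge\kappa^C\xi^{-2}\log(n/\delta)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} outputs every parent set exactly and every rate to within $\xi$, using at most
\[
O(n^2T)+\exp(\exp(\kappa^C))\,nT\log n
\]
operations. For fixed $d,\beta,\alpha,\xi$ and $\delta=n^{-O(1)}$, this gives length $O(\log n)$ and time $O(n^2\log n)$.
\end{theorem}

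\begin{proof}
Assume the conclusions of Theorem~\ref{thm:seed} and Lemma~\ref{lem:score}, which hold together with probability at least $1-\delta$. The latter covers all candidate sets at once, so the rounds may reuse the same trajectory.

At the start of a round, let $W$ be the number of \emph{wrong} sites, meaning those with $S_i\ne P_i$. A crowded site has at most $d$ children, so more than $d^2$ wrong sites have chosen it. Each wrong site makes at most $d$ choices, so at most $W/d$ sites are crowded.

Let $Z$ be as in Lemma~\ref{lem:near} for this round's graph $H$. A site of $Z$ is either wrong or a child of a crowded site, so $|Z|\le2W$. Since $H$ contains $H_0$, it satisfies~\eqref{eq:seed}. By Lemma~\ref{lem:near}, all but at most $W/2$ sites have their whole parent set within distance $2^K$. By Lemma~\ref{lem:score}, each of these sites chooses its true parent set. So every round at least halves $W$. Initially $W\le n$, and hence at the end $W=0$. The accuracy of the rates is part of Lemma~\ref{lem:score}.

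It remains to count operations. The seed graph costs $O(n^2T)$. Each graph $H$ has degree at most $4d^2+d+(d+d^2)\le7d^2$. So in each round a site considers at most $(2d)^{O(d2^K)}=\exp(\exp(\kappa^{O(1)}))$ sets. Each score is computed in $2^{O(d)}T$ operations, by merging the flips of at most $d+1$ sites.
\end{proof}

\section{Conclusion}\label{sec:conc}

The fast inference of networks from asynchronous dynamics does not depend on reversibility, or on any formula for the rates. Bounded degree and positive rates are enough. What is lost in general is the ability to test each edge separately. The scoring rule replaces those tests, both as the means of selecting parents and as the reason that a local search for them succeeds.

Several questions remain. Can the triply exponential coefficient be made singly exponential in $d$? Is the bound on the number of children needed, or does a bound on the number of parents suffice? We have treated only binary sites, and larger state spaces are a natural next case. Finally, our proofs use the lower bound on the rates throughout. They therefore say nothing about processes with forbidden transitions, including the epidemics of~\cite{ACKP}.

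\appendix
\section{Proofs Deferred from Sections~\ref{sec:model} and~\ref{sec:bursts}}\label{app}

We begin with the lemma that replaces mixing.

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Let $m=(d+1)^2$ and $k=2d+2$, and put
\[
p=\frac{(\beta/m)^k}{e\,(2m+2)^{2k}} .
\]
Condition on $\cF_{t-1/m}$, and let $x=X_{t-1/m}$. Let $U\subseteq W\subseteq V$, with $|W|\le m$ and $|U|\le k$. Consider the event that during $(t-1/m,t]$ each clock of $U$ rings exactly once, with a mark at most $\beta$, and no other clock of $W$ rings. Its probability is $(\beta/m)^{|U|}e^{-|W|/m}\ge(\beta/m)^k/e$. On this event $X_t$ agrees with $x^U$ on $W$. This proves (a), where the claim about $\pi$ follows by starting the chain from $\pi$.

For (b), let $W$ be the set of sites on which $f$ depends. For $W'\subseteq W$,
\[
f(x^{W'})=\prod_{l\in W'}(I+\Delta_l)f(x)=\sum_{U\subseteq W'}\Big(\prod_{l\in U}\Delta_l\Big)f(x).
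\]
The terms with $|U|>k$ vanish, because $f$ has degree at most $k$. There are at most $(m+1)^k$ others, and each is a signed sum of at most $2^k$ values $f(x^{U'})$ with $|U'|\le k$. So some $U\subseteq W$ with $|U|\le k$ has $|f(x^U)|\ge\|f\|/(2m+2)^k$. Apply the event above to this $U$.
\end{proof}

Next we construct the burst statistics.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Expanding the commutators writes $\Psi$ as a signed sum of at most $16$ terms $O_1\cdots O_k\mathbf 1$. In each term, six of the factors are $J_i$ or $J_j$, and either none or two are $L$. It suffices to estimate one term by a statistic bounded by $4\eta^{-27}$.

Let $h_0=\eta^4$, $h_1=\eta$ and $h_2=\eta^2$. Define
\[
\tilde J_lf(x)=\frac{\E_x\big[\mathbf 1\{l\text{ flips in }(0,h_0]\}\,f(X_{h_0})\big]}{h_0},\qquad
\tilde L_hf(x)=\frac{\E_x[f(X_h)]-f(x)}h .
\]
Then $\|\tilde J_l\|\le1$ and $\|\tilde L_h\|\le2/h$. Form $\tilde O_1\cdots\tilde O_k$ by replacing each $J_l$ with $\tilde J_l$, the left $L$ with $\tilde L_{h_1}$, and the right $L$ with $\tilde L_{h_2}$.

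By the Markov property, $\tilde O_1\cdots\tilde O_k\mathbf 1(X_t)$ is the conditional mean of the following statistic. Start at time $t$ and read the factors from left to right. A factor $\tilde J_l$ takes up the next interval of length $h_0$, and requires $l$ to flip in it. A factor $\tilde L_h$ either takes up an interval of length $h$, with sign $+$, or takes no time, with sign $-$. Add the signed indicators of the at most four resulting events. Divide by $h_0^6$, and also by $h_1h_2$ if $L$ occurs. The result is at most $4\eta^{-27}$ in absolute value, and the total duration is at most $6h_0+h_1+h_2\le1$.

We now bound the bias. Suppose that $f$ depends only on the sites of $W$. Then $J_lf$ depends only on $W\cup F_l$. Also, $Lf$ depends on at most $(d+1)|W|$ sites, and $\|Lf\|\le2|W|\,\|f\|$. So each function $f=O_{r+1}\cdots O_k\mathbf 1$ depends on $(2d)^{O(1)}$ sites, and $\|f\|$ and $\|L^2f\|$ are $(2d)^{O(1)}$. For such a function, Taylor's formula for the contraction semigroup $e^{hL}$ gives
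\[
\|\tilde L_hf-Lf\|\le\tfrac h2\|L^2f\|\le(2d)^{O(1)}h .
\]
For $\tilde J_l$, let $m=|W\cup F_l|$. With probability $h_0e^{-mh_0}$, the clock of $l$ rings exactly once in $(0,h_0]$ and no other clock of $W\cup F_l$ rings. Given this event, the expression inside the expectation has mean $J_lf(x)$. The clock of $l$ rings with probability at most $h_0$, so all other ways for $l$ to flip have probability at most $h_0-h_0e^{-mh_0}\le mh_0^2$. Hence
\[
\|\tilde J_lf-J_lf\|\le2mh_0\|f\|\le(2d)^{O(1)}h_0 .
\]
Finally, telescope:
\[
\tilde O_1\cdots\tilde O_k\mathbf 1-O_1\cdots O_k\mathbf 1=\sum_r\tilde O_1\cdots\tilde O_{r-1}(\tilde O_r-O_r)O_{r+1}\cdots O_k\mathbf 1 .
\]
Up to a factor $(2d)^{O(1)}$, the term of a jump operator is at most $4h_0/(h_1h_2)=4\eta$. The term of the left $L$ is at most $h_1=\eta$, and that of the right $L$ is at most $2h_2/h_1=2\eta$.
\end{proof}

We end with the two lower bounds.

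\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Flipping any site changes the sign of $u$, so for $i\ge1$ all other sites are parents of $i$.

Fix a path of the sites $1,\dots,k$ on $[0,t]$. Let $f_t(u)$ be the joint density of this path and of the value of $u$ at time $t$. Let $z_t$ be the density of the same path for independent sites with a uniform start and rate $a$. We claim that
\[
f_t(u)=z_t\,(2+u)/4 .
\]
This holds at time $0$, by the choice of the initial law. Between the flips of the path, $z_t'=-kaz_t$, and $f_t$ solves the linear equation
\[
f_t'(u)=ka\big(f_t(-u)-f_t(u)\big)-ka\,\frac{2-u}{2+u}\,f_t(u).
\]
For the claimed form, the right side is $ka\,z_t\,(-2u-(2-u))/4=-ka\,z_t(2+u)/4$, as required. At a flip of the path, $z_t$ is multiplied by $a$, and
\[
f_t(u)=f_{t-}(-u)\cdot a\,\frac{2+u}{2-u}=a\,z_{t-}\,(2+u)/4 .
\]
This proves the claim. Summing over $u=\pm1$ shows that the path has density $z_t$.
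\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Let $S$ be a uniformly random set of $d$ sites among $1,\dots,n-1$. These $n-1$ sites flip at rate $1/2$. Site $n$ flips at rate $1/2+\alpha$ if all sites of $S$ equal $+1$, and at rate $1/2$ otherwise. Start from a uniformly random state.

Fix $S$, and compare the law of the trajectory with that of the system in which all rates are $1/2$. Their relative entropy is the expected difference of logarithmic scores,
\[
\E\int_0^T\big(\psi(q_n(X_t))-s(q_n(X_t),\tfrac12)\big)\,dt\le2\alpha^2\,2^{-d}\,T .
\]
Here we used $\psi(a)-s(a,b)\le(a-b)^2/b$, and the fact that the sites of $S$ are uniform at all times. The mutual information between $S$ and the trajectory is at most the same bound. By Fano's inequality, finding $S$ with probability $1/2$ requires $2\alpha^22^{-d}T+\log2\ge\frac12\log\binom{n-1}d$.
\end{proof}

\begin{thebibliography}{99}
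\bibitem{ACKP} B.~Abrahao, F.~Chierichetti, R.~Kleinberg, and A.~Panconesi. Trace complexity of network inference. In \emph{KDD}, 2013. arXiv:1308.2954.
\bibitem{BGS} G.~Bresler, D.~Gamarnik, and D.~Shah. Learning graphical models from the Glauber dynamics. \emph{IEEE Transactions on Information Theory}, 64, 2018.
\bibitem{GMM24} J.~Gaitonde, A.~Moitra, and E.~Mossel. Bypassing the noisy parity barrier: Learning higher-order Markov random fields from dynamics. In \emph{STOC}, 2025. arXiv:2409.05284.
\bibitem{GMM25} J.~Gaitonde, A.~Moitra, and E.~Mossel. Better models and algorithms for learning Ising models from dynamics. arXiv:2507.15173, 2025.
\bibitem{GM} J.~Gaitonde and E.~Mossel. A unified approach to learning Ising models: Beyond independence and bounded width. In \emph{STOC}, 2024.
\bibitem{Holley} R.~Holley. Free energy in a Markovian model of a lattice spin system. \emph{Communications in Mathematical Physics}, 23, 1971.
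\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{Liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{MS} E.~Mossel and A.~Sridhar. Detecting mutual excitations in non-stationary Hawkes processes. arXiv:2601.11717, 2026.
\bibitem{NSK02} U.~Nodelman, C.~R. Shelton, and D.~Koller. Continuous time Bayesian networks. In \emph{UAI}, 2002.
\bibitem{NSK03} U.~Nodelman, C.~R. Shelton, and D.~Koller. Learning continuous time Bayesian networks. In \emph{UAI}, 2003.
\bibitem{RP} L.~C.~G. Rogers and J.~W. Pitman. Markov functions. \emph{Annals of Probability}, 9, 1981.
\bibitem{SWMM} E.~Shen, T.~Wu, M.~Majid, and A.~Moitra. Learning Gaussian graphical models from a Glauber trajectory without mixing. arXiv:2606.31230, 2026.
\bibitem{SA} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM Journal on Discrete Mathematics}, 3, 1990.
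\bibitem{TD} V.~Tirukkonda and G.~Dasarathy. Mixing-free and signal-optimal learning of Gaussian graphical models from Glauber dynamics. arXiv:2607.18559, 2026.
\end{thebibliography}

\end{document}
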